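\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact symmetry-breaking threshold for flat-band ground states in the Kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite Kagome lattice with defocusing cubic nonlinearity, and prove that the compact six-site rings are its only ground states up to a critical power $P_c$, and are not ground states above it. The threshold is fixed by an explicit Green function equation, which gives $0.2808<P_c<0.2820$. In a window above $P_c$, every ground state has lost all rotational symmetry. The transition is continuous: the asymmetry grows as $(P-P_c)^{1/2}$ and the energy gain as $(P-P_c)^2$. The results concern global minimizers among all complex fields of given power.
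\end{abstract}

\maketitle

Nonlinear lattices, such as arrays of optical waveguides, can trap a wave on a few sites~\cite{Lederer}. Among their many localized solutions the ground state has a special role, since it is an absolute extremum of the energy at given power and is protected by the conservation laws alone.

In an ordinary two-dimensional lattice with Kerr nonlinearity, ground states exist only above a threshold power~\cite{FKM,W99}. The Kagome lattice is different. It has a dispersionless band, spanned by modes which occupy a single hexagon~\cite{Mielke,BWB}, and these ``rings'' have been observed in photonic lattices~\cite{Zong}. All their sites carry the same intensity, so they remain exact solutions at any power.

Six-site structures in the nonlinear Kagome lattice were studied by Law \emph{et al.}~\cite{Law}, and compact solutions in general flat-band networks in Ref.~\cite{DMF}. Vicencio and Johansson~\cite{VJ} compared numerically the ring, a one-peak soliton and an asymmetric solution connecting them. They found the last one to have the lowest energy of the three for $0.32\lesssim P\lesssim0.51$, and proposed it as a symmetry-broken ground state. More recently, Shi, Parker, Kevrekidis and Weinstein~\cite{SPKW} proved that the ring is stable below a threshold power and unstable above it. However, neither branch following nor local stability theory identifies the global minimizer. The ground state could jump to a distant solution before the ring becomes unstable, and never pass through an asymmetric state.

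This work has three goals. The first is to prove that no such jump occurs: the ring is the ground state \emph{exactly up to its instability threshold}. The second is to locate this threshold for the infinite lattice. The third is to prove that the ground states just above it are \emph{symmetry-broken}, and to find how the asymmetry sets in. No simulations are used; all decimals below come from evaluating explicit formulas.

Our model is the discrete nonlinear Schr\"odinger equation of Ref.~\cite{VJ},
\begin{equation}
i\frac{\partial u_n}{\partial z}+\sum_{n'\sim n}u_{n'}-|u_n|^2u_n=0 ,
\end{equation}
where the sum runs over nearest neighbors. Kagome sites are the bonds of a honeycomb lattice~\cite{Mielke}. Orienting each bond from one sublattice to the other, we regard $u$ as a current and denote its divergence by $B u$. Then $L=B^TB$ is the Kagome coupling matrix plus $2$, and the flat band is the kernel of $B$. The conserved quantities are
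\begin{equation}
P=\|u\|^2,\qquad E=\|Bu\|^2-\tfrac12\|u\|_4^4 ,
\end{equation}
where $E$ is $2P$ minus the Hamiltonian, and $\|\cdot\|$ is the $\ell^2$ norm, with scalar product $(\cdot,\cdot)$. A ground state attains the infimum $\mathcal E(P)$ of $E$ at fixed $P$. Around a hexagon we list the currents anticlockwise, with an index $j$ modulo $6$; this absorbs the alternating sign of the field. A ring is then a constant circulating current, with $E=-P^2/12$.

For $\mu>0$, let $G=(BB^T+\mu)^{-1}$ be the honeycomb Green function, and $G_r$ its entry between vertices at squared distance $r$ (the bond length is $1$). We will see that
\begin{equation}
G_0+G_1-G_3-G_4=\tfrac23
\label{crit}
\end{equation}
has a unique root $\mu_c$, and that $P_c\equiv6\mu_c$ satisfies $0.2808<P_c<0.2820$. Our results are the following.

(i) \emph{For $0<P\le P_c$ the ground states are precisely the rings, with any position and phase. For $P>P_c$ a ring is not even a local minimizer. In particular, all $u\in\ell^2$ satisfy}
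\begin{equation}
\|u\|_4^4\le\frac16\|u\|^4+\frac{2}{P_c}\|u\|^2\|Bu\|^2 ,
\label{sharp}
\end{equation}
\emph{and the constant $2/P_c$ cannot be lowered.}

(ii) \emph{For $P_c<P\le0.285$ ground states exist, and none of them has an intensity $|u|^2$ invariant under a nontrivial rotation of the lattice. Thus they are neither rings nor symmetric one-peak solitons. Each is concentrated on one hexagon, where its first angular harmonic has modulus $\asymp(P-P_c)^{1/2}$. Moreover, $-P^2/12-\mathcal E(P)\asymp(P-P_c)^2$.}

Here $\asymp$ means that the ratio stays between two positive constants.

We begin with existence, which follows from a standard argument. For $\theta\ge1$,
\begin{equation}
E(\sqrt\theta\,u)\le\theta^2E(u).
\label{scale}
\end{equation}
Since $\mathcal E\le-P^2/12$, a minimizing sequence has $\max|u_n|^2\ge P/6-o(1)$. After translations, a subsequence has a weak limit of power $P_1>0$. The energy splits asymptotically between the limit and the remainder~\cite{BL}, so (\ref{scale}) gives $\mathcal E(P)\ge[P_1^2+(P-P_1)^2]\mathcal E(P)/P^2$. Hence $P_1=P$, and the limit is a ground state.

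Ground states are real up to a phase. Let $u=u_1+iu_2$ be one, with power fractions $\theta_1,\theta_2>0$ in its two parts. Convexity gives $|u|^4\le u_1^4/\theta_1+u_2^4/\theta_2$, so that $E(u)\ge\sum_i\theta_iE(u_i/\sqrt{\theta_i})\ge\mathcal E$. Equality forces $u_1$ and $u_2$ to have the same zeros. If the phase is chosen to make $u$ real and nonzero at one site, this is impossible, and therefore $u_2\equiv0$.

Next we need the linear response of a hexagon. Define
\begin{align}
K&=\mu(L+\mu)^{-1}=1-B^TGB,\nonumber\\
Q(\chi,\chi')&=(\chi,K^{-1}\chi')=(\chi,\chi')+\mu^{-1}(B\chi,B\chi').
\end{align}
As in Ref.~\cite{SPKW}, we separate the rotational sectors. The restriction of $K$ to a hexagon has eigenvectors $\omega^{mj}$, with $\omega=e^{i\pi/3}$. Its eigenvalues are $k_0=1$ and $k_{-m}=k_m$, where
\begin{align}
k_1&=1-(G_0+G_1-G_3-G_4),\nonumber\\
k_2&=1-3(G_0-G_1-G_3+G_4),\label{km}\\
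k_3&=1-4(G_0-2G_1+2G_3-G_4).\nonumber
\end{align}
The prefactors are $\ell_m=|1-\omega^m|^2=1,3,4$. By the spectral theorem these three functions are strictly increasing and concave in $\mu$. Equation~(\ref{crit}) reads $k_1=1/3$, which is the condition for a zero mode of the linearization around the ring~\cite{SPKW}.

To evaluate them, put $\zeta=3+\mu$. The lattice equation gives
\begin{align}
\zeta G_0&=1+3G_1,&\zeta G_1&=G_0+2G_3,\nonumber\\
\zeta G_3&=G_1+G_4+G_7,&\zeta G_4&=2G_3+G_9,\label{rec}\\
\zeta G_7&=G_3+G_9+G_{12},&\zeta G_9&=G_4+2G_{13},\nonumber
\end{align}
so that only $G_0$ and $G_9$ are needed. We use two known facts. The first is~\cite{Hor}
\begin{equation}
G_0=\frac{2\zeta\,\mathbf K(\kappa)}{\pi\sqrt{(\zeta-1)^3(\zeta+3)}},\quad
\kappa^2=\frac{16\zeta}{(\zeta-1)^3(\zeta+3)},
\end{equation}
with $\mathbf K$ the complete elliptic integral of modulus $\kappa$. The second is the resistance between opposite corners of a hexagon in the unit honeycomb network: $2(G_0-G_4)\to2\sqrt3/\pi$ as $\mu\to0$~\cite{Res}. By (\ref{rec}), $G_0-G_9\to3\sqrt3/\pi-1$.

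Let $\varepsilon$ and $\varepsilon_2$ be the sums of $e^{i\vec k\cdot\vec\delta}$ over the first and second neighbor shells of a triangular lattice of unit spacing. Put $\tau=\zeta^2-3$, and let a bar denote the Brillouin zone average. Then $G_0=\zeta\,\overline{1/(\tau-\varepsilon)}$ and $6G_9=\zeta\,\overline{\varepsilon_2/(\tau-\varepsilon)}$. Since $|\nabla\varepsilon|^2=12+3\varepsilon-\varepsilon^2+\varepsilon_2$, the function $A(\tau)=\overline{|\nabla\varepsilon|^2/(\tau-\varepsilon)}$ equals
\[
A=[(12+3\tau-\tau^2)G_0+6G_9]/\zeta+\tau-3 ,
\]
and $A(6)=5-6\sqrt3/\pi$. Integrating by parts with $\nabla^2\varepsilon=-\varepsilon$ gives $dA/d\tau=1-\tau G_0/\zeta$. Therefore
\begin{equation}
6G_9=\zeta\Big(2-\frac{6\sqrt3}{\pi}-2J\Big)+(\tau^2-3\tau-12)G_0 ,
\label{G9}
\end{equation}
where $J=\int_0^\mu\tau G_0\,d\mu$. With $C=\sqrt3/4\pi$ and $\Lambda=\ln(12/\mu)$, the convergent logarithmic series of $\mathbf K$~\cite{DLMF} yields
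\begin{align*}
G_0/C&=\big(1-\tfrac{\mu}{6}+\tfrac{\mu^2}{24}\big)\Lambda+\tfrac{\mu}{4}-\tfrac{25\mu^2}{288}+\dots,\\
J/C&=6\mu(\Lambda+1)+\mu^2\big(\tfrac{5\Lambda}{2}+2\big)+\mu^3\big(\tfrac{\Lambda}{12}+\tfrac{17}{48}\big)+\dots
\end{align*}

\begin{table}[t]
\caption{The eigenvalues (\ref{km}), to within $2\times10^{-5}$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\mu$&$k_1$&$k_2$&$k_3$\\ \hline
$0^+$&0.28200&0.15399&0.12802\\
0.0468&0.33324&0.16860&0.13862\\
0.0470&0.33341&0.16866&0.13867\\
0.0475&0.33382&0.16881&0.13878
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t1} shows that $0.0468<\mu_c<0.0470$, as claimed. The resulting $P_c$ differs from the numerical estimates $0.32$ of Ref.~\cite{VJ} and $0.19$ of Ref.~\cite{SPKW}. We have not traced these differences; Eqs.~(\ref{km})--(\ref{G9}) are exact for the infinite lattice. Writing $\alpha_m=1/k_m$ and $\Delta=3-\alpha_1$, monotonicity gives, for $\mu_c\le\mu\le0.0475$,
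\begin{gather}
0\le\Delta\le0.0046,\nonumber\\
5.92<\alpha_2<5.94,\qquad7.2<\alpha_3<7.22 .
\label{al}
\end{gather}

A harmonic $\psi$ of order $m$, supported on a hexagon, has the extension $\tilde\psi=\alpha_mK\psi$. It coincides with $\psi$ on the hexagon and satisfies, for every $\chi$,
\begin{equation}
Q(\chi,\tilde\psi)=\alpha_m(\chi,\psi).
\label{ext}
\end{equation}
General profiles are extended by linearity. By (\ref{ext}), the extension minimizes $Q$ among all fields with the given values on the hexagon. From $\mu\,\partial_\mu K=K-K^2$ we get $\mu^{-1}\|B\tilde\psi\|^2=\mu k_m'\alpha_m^2\|\psi\|^2$, and concavity gives $\mu k_m'\le k_m(\mu)-k_m(0^+)$. In the range of (\ref{al}), it follows that
\begin{equation}
\mu^{-1}\|B\tilde\psi\|^2\le(0.47,\ 0.53,\ 0.57)\,\|\psi\|^2
\label{leak}
\end{equation}
for $m=1,2,3$, respectively.

From now on we set $\mu=P/6$. Add $s\tilde\psi$, with $\psi_j=\cos(j\pi/3)$, to the ring of unit current, and rescale to power $P$. Odd orders in $s$ vanish by the half-turn symmetry, and (\ref{ext}) gives
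\begin{equation}
E=-3\mu^2(1+\Delta s^2)+O(s^4).
\label{trial}
\end{equation}
For every $P>P_c$ we have $\Delta>0$, so the ring is not a local minimizer.

We now turn to the global problem. Let $P_c\le P\le0.285$, and let $u$ be any real ground state. It solves $Lu+\nu u=u^3$, where $\nu P=\|Bu\|^2-2\mathcal E\ge P^2/6$. Define $v=u/\sqrt\nu$, $\xi=1-\mu/\nu\in[0,1)$, and the energy gain $g\ge0$ by $\mathcal E=-P^2/12-3\nu^2g$. Combining this definition with $\|v\|_4^4=\|v\|^2+\|Bv\|^2/\nu$, we obtain
\begin{gather}
\|v\|^2=6(1-\xi),\qquad\|Bv\|^2\le6\mu\xi,\nonumber\\
\|v\|_4^4=6(1-\xi^2-g).
\label{norms}
\end{gather}
In particular $Q(v,v)\le6$. The stationary equation becomes
\begin{equation}
Q(v,\chi)=(v^3,\chi)+\frac{\xi}{\mu}(Bv,B\chi).
\label{EL}
\end{equation}

On a hexagon, with $\av{\cdot}$ the average over its six sites, write $v=c+f$, where $c=\av v$ and
\[
f=f_1+f_2+f_3=2\re(a\omega^j)+2\re(b\omega^{2j})+d(-1)^j .
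\]
We abbreviate $X=|a|$, $Y=|b|$, $Z=|d|$, and
\begin{align*}
\sigma&=\av{f^2}=2X^2+2Y^2+Z^2,\qquad w=1-c^2,\\
x&=2(\alpha_2-3)Y^2+(\alpha_3-3)Z^2,\\
q&=\textstyle\sum_m\alpha_m\av{f_m^2}=3\sigma+x-2\Delta X^2 .
\end{align*}
Taking the ring as $\chi$ in (\ref{EL}) gives $\av{v^3}=\av v$. The minimizing property of the extension gives $6(c^2+q)\le Q(v,v)\le6$. Thus on every hexagon
\begin{equation}
\av{f^3}=c(w-3\sigma),\qquad q\le w .
\label{hex}
\end{equation}

The proof now has two steps. We first select a hexagon which also satisfies
\begin{equation}
w\le4.1\,\sigma .
\label{sel}
\end{equation}
We then show that the stationary equation forces $f$ to be small on this hexagon, and to vanish at $P=P_c$.

For the selection, take a site of maximal intensity $v_0^2=1/\eta$, with $v_0>0$. Since $\|v\|^2\le\|v\|_4^4\le6$, we have $0.4<\eta\le1$. Orient both hexagons through this site along its current. The stationary equation says that the four neighboring currents add up to $2v_0-\nu(v_0^3-v_0)$, and $\nu v_0^2\le P<0.3$. Hence, on one of the two hexagons, the numbers $y_j=v_j/v_0\le1$ obey
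\[
y_0=1,\qquad y_1+y_5\ge1-\delta,\qquad\av{y^3}=\eta\av y ,
\]
with $\delta=0.15(1-\eta)$. Let $\hat c$ and $\hat\sigma$ be their mean and variance, and suppose that (\ref{sel}) fails, i.e., that $\eta>\hat c^2+4.1\hat\sigma$.

Assume first that $\hat c\ge8/19$, and put $\hat f=y-\hat c$ and $h=1-\hat c$. Then $\av{\hat f^3}=\hat c(\eta-\hat c^2-3\hat\sigma)>1.1\hat c\hat\sigma$. On the other hand, $\av{(h-\hat f)(\hat f+h/5)^2}\ge0$ and $\hat\sigma\ge h^2/5$ give $\av{\hat f^3}\le0.8h\hat\sigma\le1.1\hat c\hat\sigma$, a contradiction.

If instead $\hat c<8/19$, put $t=2\hat c-2/3<0.176$ and $\Gamma(y)=y^3-\frac32y^2+3t(1-t)y$. For $y\le1$,
\[
\Gamma(y)-\Gamma(t)=(y-t)^2(y+2t-\tfrac32)\le0 ,
\]
where $\Gamma(t)=\frac32t^2-2t^3$. For the pair $y_{1,5}=p\pm e$ we have $\Gamma(y_1)+\Gamma(y_5)=2\Gamma(p)+(6p-3)e^2$. When $p\le1/2$, this is at most $\Gamma(1)+3\delta(t-\frac12)^2$. Indeed, $\Gamma$ is concave there, $2\Gamma(\frac12)=\Gamma(1)$ and $\Gamma'(\frac12)=-3(t-\frac12)^2$. When $p\ge1/2$, we use $|e|\le1-p$ and find at most $\Gamma(1)+\Gamma(2p-1)\le\Gamma(1)+\frac32t_+^2$, with $t_+=\max(t,0)$. Consequently
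\begin{gather*}
\textstyle\sum_j\Gamma(y_j)\le2\Gamma(1)+3\Gamma(t)+R,\\
R=\max\{3\delta(t-\tfrac12)^2,\tfrac32t_+^2\}.
\end{gather*}
Insert $\sum y_j=2+3t$, $\sum y_j^3=\eta(2+3t)$ and $\sum y_j^2<(6\eta+18.6\hat c^2)/4.1$. The result is
\begin{equation}
10-8\eta+(123\eta-93)t+114.75t^2-123t^3-41R<0 .
\label{Pi}
\end{equation}
The left side is concave in $\eta$, so it suffices to show that it is positive at both endpoints. At $\eta=1$ it is at least $2+30t+114.75t^2$ for $t\le0$, and at least $2+30t$ for $0<t<0.176$. At $\eta=0.4$ it is at least the smaller of $4.03-32.73t+81.9t^2$ and $6.8-43.8t+31.5t^2$. All these expressions are positive in the stated ranges. This contradicts (\ref{Pi}) and proves (\ref{sel}).

For the second step, we test (\ref{EL}) with the extension of
\begin{equation}
\psi=\tfrac32f_1+\tfrac34(f_2+f_3)
\end{equation}
from the selected hexagon. Outside the hexagon we use $4v^3\tilde\psi\le3v^4+\tilde\psi^4$. With $\rho=\|B\tilde\psi\|^2/6\mu$, the last term of (\ref{EL}) is at most $6\xi^{3/2}\rho^{1/2}$, and $4\xi^{3/2}\rho^{1/2}\le3\xi^2+\rho^2$. By (\ref{norms}) the unknown $\xi$ cancels, and
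\begin{equation}
\Theta+3g\le\rho^2+\frac16\sum_{\rm outside}\tilde\psi^4 ,
\label{main}
\end{equation}
where
\[
\Theta=4\textstyle\sum_m\alpha_m\av{\psi f_m}-4\av{\psi v^3}-3(1-\av{v^4}).
\]
Apart from $g$, this inequality involves only the six values of $v$ on the hexagon.

From (\ref{hex}) we get $1-\av{v^4}=w^2-2c\av{f^3}-\av{f^4}$. Using also $\psi=\frac34(f+f_1)$ and $1=c^2+w$, we find
\begin{align*}
\Theta={}&F(w)+3c^2x-3c\av{f^3}-9c\av{f_1f^2}\\
&-3\av{f_1f^3}-12\Delta X^2 ,
\end{align*}
where $F(w)=w(9\sigma+18X^2+3x)-3w^2$. The difference $F(w)-F(4.1\sigma)$ is the product of $4.1\sigma-w$ and $3w+3.3\sigma-18X^2-3x$. The first factor is nonnegative by (\ref{sel}). The second is at least $12.3\sigma-(18+6\Delta)X^2\ge0$, because $w\ge q$. Hence, by (\ref{al}),
\begin{equation}
F(w)\ge4.1\sigma\,(11.4X^2+10.92Y^2+9.3Z^2).
\label{F}
\end{equation}
We also subtract from $\Theta$ the nonnegative quantity $3c^2(w-q)=3c\av{f^3}-3c^2x+6\Delta c^2X^2$. Since $c^2\le1$, this leaves
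\begin{equation}
\Theta\ge F(w)+S-3\av{f_1f^3}-18\Delta X^2 ,
\label{Th}
\end{equation}
with $S=6c^2x-6c\av{f^3}-9c\av{f_1f^2}$.

Let $W_1=d\,\re a^3$, $W_2=\re(a^2b^2)$ and $W_3=d\,\re(a\bar b^2)$. Direct summation over the hexagon gives
\begin{align}
\av{f^3}={}&6\re(a^2\bar b)+12d\,\re(ab)+2\re b^3,\nonumber\\
\av{f_1f^2}={}&4\re(a^2\bar b)+4d\,\re(ab),\nonumber\\
\av{f_1f^3}={}&6(X^4+2X^2Y^2+X^2Z^2+W_1+W_2+W_3),\nonumber\\
\av{f^4}={}&6X^4+6Y^4+Z^4+24X^2Y^2+12X^2Z^2\nonumber\\
&+12Y^2Z^2+8W_1+12W_2+24W_3 .
\label{f4}
\end{align}
As $6x\ge35Y^2+25Z^2$, the mean value $c$ is eliminated by completing two squares. With $V=36a^2+11.5\bar ad+6\bar b^2$,
\begin{align}
S&\ge\tfrac1{35}|35cb-V|^2+25[cd-1.7\re(ab)]^2-S_0,\nonumber\\
S_0&=\tfrac1{35}|V|^2+36.125\,(X^2Y^2+W_2).
\label{S}
\end{align}
The coefficients of $W_1$, $W_2$, $W_3$ in $S_0$ are $828/35$, $36.125+432/35$ and $138/35$.

It remains to bound the right side of (\ref{main}). Different harmonics are orthogonal, so (\ref{leak}) gives
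\begin{equation}
\rho\le2.12X^2+0.6Y^2+0.33Z^2 .
\label{rho}
\end{equation}
For the sum we need the currents outside the hexagon. Consider a single harmonic $\chi$, normalized by $B\chi=\omega^{mj}$ at the hexagon vertices $\omega^j$ in the complex plane. Then $\tilde\chi=-B^T\phi$ outside and $B\tilde\chi=\mu\phi$, with the potential $\phi=\alpha_mGB\chi$. At the vertices $1$, $2$ and $2+\omega$, this potential equals
\begin{align*}
\phi_1={}&(\alpha_m-1)/\ell_m,\\
\phi_2={}&\alpha_m\big[G_1+2G_3\cos\tfrac{m\pi}3+2G_7\cos\tfrac{2m\pi}3+(-1)^mG_9\big],\\
\phi_3={}&\alpha_m\big[G_3+G_4\omega^m+G_9\omega^{2m}+G_{13}\omega^{3m}\\
&\qquad+G_{12}\omega^{4m}+G_7\omega^{5m}\big].
\end{align*}
The outside bonds fall into orbits of six under rotation, and the modulus of the current is constant on each orbit. The six ``legs'' attached to the hexagon carry $I_0=\phi_1-\phi_2=1-\mu\phi_1$. Further out, two orbits carry $I_1=\phi_2-\phi_3$, one carries $I_2=\phi_3-\omega^m\bar\phi_3$, and two carry $I_3=I_1-I_2-\mu\phi_3$, up to phases. Since $Q(\tilde\chi,\tilde\chi)-\|\chi\|^2=6\phi_1$, the squared currents of all the remaining orbits add up to at most
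\begin{align*}
I_4^2={}&\phi_1-I_0^2-2|I_1|^2-|I_2|^2-2|I_3|^2\\
&-\mu(\phi_1^2+\phi_2^2+2|\phi_3|^2).
\end{align*}

\begin{table}[t]
\caption{Potentials, and currents rounded upwards, at $\mu=0.047$. Here $G_r=0.75962$, $0.43818$, $0.28776$, $0.24344$, $0.19519$, $0.16624$, $0.14073$, $0.13155$ for $r=0,1,3,4,7,9,12,13$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{cccc}
&$m=1$&$m=2$&$m=3$\\ \hline
$\phi_1$&1.9993&1.6430&1.5529\\
$\phi_2$&1.0933&0.7202&0.6259\\
$\phi_3$&$0.6660+0.1916i$&$0.2758+0.1168i$&0.1771\\
$|I_1|$&0.469&0.460&0.449\\
$|I_2|$&0.335&0.361&0.355\\
$|I_3|$&0.246&0.133&0.087\\
$I_4$&0.468&0.211&0.126
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t2} lists these numbers at $\mu=0.047$. To cover the whole range (\ref{al}), note that $\dot\chi=\mu\,\partial_\mu\tilde\chi$ vanishes on the hexagon. Differentiating (\ref{ext}) therefore gives $Q(\dot\chi,\dot\chi)=\mu^{-1}(B\dot\chi,B\tilde\chi)$. With (\ref{leak}),
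\[
\|\dot\chi\|^2\le\|B\tilde\chi\|^2/4\mu\le\tfrac{0.47}{4}\|B\chi\|^2 .
\]
As $|\ln(\mu/0.047)|<0.0106$, the current bounds of Table~\ref{t2} hold throughout the range once they are increased by $0.004$.

On each orbit, $\tilde\psi$ is again a sum of three harmonics, so (\ref{f4}) applies. On the legs, up to a common sign, $(a,b,d)$ is replaced by $\big(l_1(\omega-1)a,\ l_2(\omega^2-1)b,\ -2l_3d\big)$. Here $l_m$ is $I_0$ times the weight of $f_m$ in $\psi$, and (\ref{al}) gives
\begin{gather*}
1.357<l_1<1.360,\qquad0.691<l_2<0.693,\\
0.694<l_3<0.696 .
\end{gather*}
The phase-dependent part of the leg contribution is $-\beta_1W_1-\beta_2W_2+\beta_3W_3$, where
\begin{align*}
\beta_1&=16l_1^3l_3\in(27.7,28.1),\\
\beta_2&=36l_1^2l_2^2\in(31.6,32),\\
\beta_3&=144l_1l_2^2l_3\in(0,65.5).
\end{align*}

Beyond the legs we discard the phases. Let $M(X,Y,Z)$ be the polynomial obtained from $\av{f^4}$ by replacing $W_1,W_2,W_3$ with $X^3Z$, $X^2Y^2$, $XY^2Z$. The amplitudes on an orbit are the currents multiplied by $\frac32X$, $\frac{3\sqrt3}4Y$ and $\frac32Z$. Moreover, H\"older's inequality bounds a sum of values of $M$ by its value at the root sums of squares of the arguments. These outer orbits thus contribute at most
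\begin{align}
&2M(0.71X,0.61Y,0.68Z)+M(0.51X,0.48Y,0.54Z)\nonumber\\
&+2M(0.38X,0.18Y,0.14Z)+M(0.71X,0.28Y,0.2Z).
\label{outer}
\end{align}
The odd terms of (\ref{outer}) are at most $5.2X^3Z+10.5XY^2Z$.

\begin{table}[t]
\caption{Coefficients of the even, phase-independent terms. The first row is rounded downwards. The next five are rounded upwards and subtracted from it.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$X^4$&$Y^4$&$Z^4$&$X^2Y^2$&$X^2Z^2$&$Y^2Z^2$\\ \hline
$F$, Eq.~(\ref{F})&93.4&89.5&38.1&183.0&123.0&121.0\\
$3\av{f_1f^3}$&18&0&0&36&18&0\\
$S_0$, Eq.~(\ref{S})&37.1&1.1&0&36.2&3.8&0\\
$\rho^2$, Eq.~(\ref{rho})&4.5&0.4&0.2&2.6&1.4&0.4\\
legs&20.6&12.5&3.8&64.0&43.1&33.6\\
Eq.~(\ref{outer})&5.3&2.1&0.6&17.5&6.9&5.0\\ \hline
balance&7.9&73.4&33.5&26.7&49.8&82.0
\end{tabular}
\end{ruledtabular}
\end{table}

We now insert all these bounds in (\ref{main}) and (\ref{Th}). The even terms are collected in Table~\ref{t3}. The total coefficients of $W_1$, $W_2$, $W_3$, coming from $3\av{f_1f^3}$, $S_0$ and the legs, have moduli below $14$, $34.9$ and $87.5$. Therefore
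\begin{align*}
18\Delta X^2-3g\ge{}&7.9X^4+73.4Y^4+33.5Z^4\\
&-8.2X^2Y^2+49.8X^2Z^2+82Y^2Z^2\\
&-19.2X^3Z-98XY^2Z .
\end{align*}
The negative terms are absorbed by the arithmetic-geometric mean inequalities
\begin{align*}
19.2X^3Z&\le2.4X^4+38.4X^2Z^2,\\
40XY^2Z&\le11.4X^2Z^2+35.1Y^4,\\
58XY^2Z&\le82Y^2Z^2+10.3X^2Y^2,\\
18.5X^2Y^2&\le2.6X^4+33Y^4 .
\end{align*}
What is left is $2.9X^4+5.3Y^4+33.5Z^4$, which is at least $0.45\sigma^2$ by the Cauchy--Schwarz inequality. Every ground state with $P_c\le P\le0.285$ thus obeys
\begin{equation}
0.45\,\sigma^2+3g\le18\Delta X^2\le9\Delta\sigma .
\label{final}
\end{equation}

Both results follow from (\ref{final}). If $\sigma=0$, then (\ref{hex}) and (\ref{sel}) give $c^2=1$. The hexagon then carries all of $\|v\|^2\le6$, and $u$ is a ring. At $P=P_c$ we have $\Delta=0$, so this is the case for every ground state. By (\ref{scale}), a ground state of lower power rescales to a ground state at $P_c$, and is a ring as well. Rescaling an arbitrary field to power $P_c$ gives (\ref{sharp}), and (\ref{trial}) shows that its constant is optimal. This proves (i).

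For $P_c<P\le0.285$ the ground state is not a ring, so $\sigma>0$, and (\ref{final}) yields
\[
X\neq0,\qquad\sigma\le20\Delta\le0.092 .
\]
By (\ref{sel}), $c^2\ge1-4.1\sigma>5\sigma\ge f_j^2$, so the six currents $v_j$ have the same sign. They carry the power $6(c^2+\sigma)>4.28$. No other hexagon can do so, since two hexagons share at most one site, $v_n^2\le\sqrt6$, and $2\times4.28-\sqrt6>6$. A rotation preserving the intensity must therefore fix the selected hexagon and leave the sequence $v_j$ unchanged. As $a\ne0$, it is the identity.

Finally, $\mu\le\nu\le P$, and $\Delta\asymp P-P_c$ because $k_1'>0$. Choosing $s^2$ in (\ref{trial}) as a small multiple of $\Delta$ bounds $g$ below by a positive multiple of $\Delta^2$. On the other hand, (\ref{final}) gives $g\le6\Delta X^2$ and $X^2\le10\Delta$. Hence $X^2\asymp\Delta$ and $g\asymp\Delta^2$, which completes the proof of (ii).

To summarize, the global ground state of the defocusing Kagome lattice is a compact ring precisely for $P\le P_c$, and leaves the ring through a continuous symmetry-breaking transition. This establishes, for the infinite lattice, the symmetry-broken ground state proposed in Ref.~\cite{VJ}, and shows that the local stability threshold of Ref.~\cite{SPKW} is also the global one. Since minimizing sequences are compact up to translations, the argument of Ref.~\cite{CL} makes the set of ground states orbitally stable at every power, including the degenerate point $P=P_c$. The value $0.285$ is only the limit of our estimates, and the data of Ref.~\cite{VJ} suggest a much wider window. We have not determined its upper end, nor the direction in which the soliton leaves the center of the hexagon.

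\end{document}
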